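\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage{amssymb}
\usepackage{enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand\dashmapsto{\mapstochar\dashrightarrow}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\k}{\mathbf{k}}
\newcommand{\Pn}{\mathbb{P}^n_\k}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\GLodd}{\GL(n,\Z)_{\mathrm{odd}}}
\newcommand{\car}{\mathrm{char}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\ord}{ord}

\title[Monomial maps and the standard involution]{Monomial maps generated by linear maps and the standard involution: a short proof}
\author{Claude}
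\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Blanc and Hed\'en determined, in characteristic different from $2$, which monomial transformations of projective space are products of linear maps and the standard involution. We give a short proof of their theorem. The obstruction is read off from the Jacobian of a monomial map, and the essential construction is a product of three shears. We also settle the case of characteristic $2$, which they left open.
\end{abstract}

\maketitle

\section{Introduction}
Throughout the text, $\k$ is a field and $n\ge 2$. We consider the standard involution
$$\sigma_n\colon [x_0:\dots:x_n]\dashmapsto \Big[\frac1{x_0}:\dots:\frac1{x_n}\Big]$$
and the subgroup $G_n(\k)=\langle \sigma_n,\Aut(\Pn)\rangle$ of the Cremona group $\Bir(\Pn)$. Over an algebraically closed field, $G_2(\k)$ is the whole plane Cremona group, by the theorem of Noether and Castelnuovo. For $n\ge 3$ the subgroup is proper \cite{Hudson}, \cite{Pan}. It appears in the classical works of A.~Coble \cite{Coble} and H.~Hudson \cite{Hudson}, and more recently in \cite{Gizatullin}, \cite{Deserti} and \cite{BH}.

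We use the affine coordinates $y_i=x_i/x_0$, and write $e_1,\dots,e_n$ for the standard basis of $\Z^n$. A \emph{monomial transformation} is a map
$$(y_1,\dots,y_n)\dashmapsto (\lambda_1y_1^{a_{11}}\cdots y_n^{a_{1n}},\ \dots,\ \lambda_ny_1^{a_{n1}}\cdots y_n^{a_{nn}}),$$
where $\lambda_i\in\k^*$ and $A=(a_{ij})\in \GL(n,\Z)$. These maps form the group $(\k^*)^n\rtimes\GL(n,\Z)$, in which $A$ is identified with the map having all $\lambda_i=1$. Let $\GLodd$ be the set of matrices in $\GL(n,\Z)$ whose column sums are all odd. It is a subgroup, being the stabiliser of the row vector $(1,\dots,1)$ modulo $2$. Our purpose is to give a simple proof of the following result.

\begin{theorem}[J.~Blanc and I.~Hed\'en {\cite[Theorem 1]{BH}}]\label{Thm:Monomial}
\leavevmode
\begin{enumerate}[$(1)$]
\item For $n$ even and $\car(\k)\ne2$, the group $G_n(\k)$ contains all monomial transformations.
\item For $n$ odd and any field $\k$, some monomial transformation lies outside $G_n(\k)$.
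\item For $n$ odd and $\car(\k)\ne 2$, the monomial elements of $G_n(\k)$ are exactly those of $(\k^*)^n\rtimes\GLodd$.
\end{enumerate}
\end{theorem}

We know of no proof other than the original one. Its hardest step is to show that $(y_1,y_1y_2,y_1y_3,y_4,\dots,y_n)$ belongs to $G_n(\k)$. This is achieved by following a divisor through the exceptional divisors of $\sigma_n$, along a composition of eleven auxiliary maps, and then correcting the result by further monomial maps \cite[Examples 4.5 and 4.7, Proposition 4.8]{BH}. The main observation of this note is that the whole construction can be replaced by the identity
\begin{equation}\label{Eq:Whitehead}
\begin{pmatrix}1&t\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\-t^{-1}&1\end{pmatrix}
\begin{pmatrix}1&t\\0&1\end{pmatrix}=
\begin{pmatrix}0&t\\-t^{-1}&0\end{pmatrix},
\end{equation}
familiar from Whitehead's lemma in algebraic $K$-theory (see \cite{Milnor}). We let these matrices act on two of the coordinates, and take for $t$ the quotient of two others.

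The other direction also becomes shorter. In \cite{BH} it rests on a resolution of $\sigma_n$, a computation of discrepancies, and the maximality of $\GLodd$ in $\GL(n,\Z)$. None of these is needed, because the column sums of a matrix are visible in the affine Jacobian of the associated map. The affine Jacobian was already proposed as an obstruction in \cite[Remark 2.12]{BH}. The two elementary constructions of Lemma~\ref{Lem:Shear} are also taken from that article. We prove them again, so that no result of \cite{BH} is assumed.

\bigskip

The second theorem of \cite{BH} follows from the same arguments. To state it, we recall the terminology used there.

\begin{definition}
Let $\pi\colon X\to\Pn$ be the blow-up of an irreducible closed subset $\Gamma\subsetneq\Pn$, and let $E$ be the component of $\pi^{-1}(\Gamma)$ that dominates $\Gamma$. A map $g\in\Bir(\Pn)$ \emph{sends an irreducible hypersurface $H$ onto the exceptional divisor of $\Gamma$} if $\pi^{-1}g$ restricts to a birational map $H\dashrightarrow E$.
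\end{definition}

\begin{theorem}[{\cite[Theorem 2]{BH}}]\label{Thm:Contraction}
\leavevmode
\begin{enumerate}[$(1)$]
\item Let $n$ be odd. If an element of $G_n(\k)$ sends an irreducible hypersurface onto the exceptional divisor of $\Gamma$, then $\dim\Gamma$ is even.
\item Let $0\le m<n$ with $nm$ even, and let $\car(\k)\neq2$. Then some element of $G_n(\k)$ sends a hyperplane onto the exceptional divisor of a linear subspace of dimension $m$.
\end{enumerate}
\end{theorem}

The introduction of \cite{BH} asks for the monomial elements of $G_n(\k)$ in characteristic $2$. One more invariant gives the answer, which to our knowledge is new. Note that a permutation of $x_0,\dots,x_n$ is itself a monomial transformation.

\begin{theorem}\label{Thm:Two}
If $\car(\k)=2$, a monomial transformation belongs to $G_n(\k)$ if and only if its matrix is congruent modulo $2$ to the matrix of a permutation of $x_0,\dots,x_n$.
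\end{theorem}

Section~\ref{Sec:Jacobian} gives the obstruction and Section~\ref{Sec:Shears} the construction. Together they contain the entire proof of Theorem~\ref{Thm:Monomial}. Theorems~\ref{Thm:Contraction} and~\ref{Thm:Two} are proved in Sections~\ref{Sec:Exceptional} and~\ref{Sec:Two}. Statements of \cite{BH} are numbered as in the arXiv version.

\section{The affine Jacobian}\label{Sec:Jacobian}
Let $K=\k(y_1,\dots,y_n)$. For $g\in\Bir(\Pn)$, with affine components $g_1,\dots,g_n\in K$, put
$$J(g)=\det\Big(\frac{\partial g_i}{\partial y_j}\Big)\in K.$$
The chain rule reads $J(fg)=g^*(J(f))\,J(g)$. Hence $J(g)\neq 0$ in every characteristic, and
$$Q=\{g\in\Bir(\Pn)\mid J(g)\in\k^*\cdot(K^*)^2\}$$
is a subgroup of $\Bir(\Pn)$.

\begin{lemma}\label{Lem:JacMonomial}
A monomial transformation lies in $Q$ if and only if its matrix lies in $\GLodd$.
\end{lemma}
\begin{proof}
Let $g$ have matrix $A=(a_{ij})$, with column sums $s_1,\dots,s_n$. Since $\partial g_i/\partial y_j=a_{ij}g_i/y_j$, we find
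$$J(g)=\det(A)\,\frac{g_1\cdots g_n}{y_1\cdots y_n}=\pm\lambda_1\cdots\lambda_n\; y_1^{s_1-1}\cdots y_n^{s_n-1}.$$
This is a constant times a square exactly when every $s_j$ is odd.
\end{proof}

\begin{proposition}\label{Prop:Obstruction}
If $n$ is odd, then $G_n(\k)\subset Q$.
\end{proposition}
\begin{proof}
The group $G_n(\k)$ is generated by the affine automorphisms of the chart $x_0\ne0$, by $\sigma_n$, and by the exchange of $x_0$ and $x_1$. Affine maps have constant Jacobian. The other two generators are the monomial maps
$$\Big(\frac1{y_1},\dots,\frac1{y_n}\Big)\qquad\text{and}\qquad\Big(\frac1{y_1},\frac{y_2}{y_1},\dots,\frac{y_n}{y_1}\Big).$$
Their column sums are $-1,\dots,-1$ and $-n,1,\dots,1$ respectively, so Lemma~\ref{Lem:JacMonomial} applies.
\end{proof}

\section{Shears and monomial maps}\label{Sec:Shears}
When we describe a map by its effect on some of the coordinates, it is understood that the others are unchanged.

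\begin{lemma}\label{Lem:Shear}
For distinct indices in $\{0,\dots,n\}$, the group $G_n(\k)$ contains:
\begin{enumerate}[$(1)$]
\item the involution $\theta_{ij}\colon x_i\mapsto x_j^2/x_i$;
\item the shear $x_i\mapsto x_i+x_jx_p/x_q$, provided that $\car(\k)\ne2$.
\end{enumerate}
\end{lemma}
\begin{proof}
$(1)$ After permuting the coordinates, we may take $(i,j)=(1,0)$. Let $\alpha$ be the linear map $y_1\mapsto 1-y_1$. The product $\alpha\sigma_n\alpha\sigma_n\alpha$ fixes $y_2,\dots,y_n$, and acts on the first coordinate by
$$y_1\mapsto 1-y_1\mapsto\frac1{1-y_1}\mapsto\frac{y_1}{y_1-1}\mapsto\frac{y_1-1}{y_1}\mapsto\frac1{y_1}.$$
It is therefore equal to $\theta_{10}$.

$(2)$ Conjugating the linear map $x_i\mapsto x_i+x_q/4$ by $\theta_{qj}$ gives $x_i\mapsto x_i+x_j^2/(4x_q)$. Conjugating this by the linear maps $x_j\mapsto x_j\pm x_p$ gives
$$x_i\mapsto x_i+\frac{(x_j+x_p)^2}{4x_q}\qquad\text{and}\qquad x_i\mapsto x_i+\frac{(x_j-x_p)^2}{4x_q}.$$
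The first map composed with the inverse of the second is the required shear.
\end{proof}

\begin{remark}
These are the constructions of \cite[Example 4.1 and Lemma 4.3]{BH}. As noted there, the first one goes back to M.~Gizatullin \cite{Gizatullin}.
\end{remark}

The next statement is the key step.

\begin{proposition}\label{Prop:Key}
Suppose that $\car(\k)\ne2$. Let $i,j,p,q\in\{0,\dots,n\}$ be distinct, and put $t=x_p/x_q$. Then $(x_i,x_j)\mapsto(x_i/t,\ tx_j)$ belongs to $G_n(\k)$.
\end{proposition}
\begin{proof}
Write $(u,v)=(x_i,x_j)$. The shears $u\mapsto u+tv$ and $v\mapsto v-u/t$ fix $t$, and they belong to $G_n(\k)$ by Lemma~\ref{Lem:Shear}. As in \eqref{Eq:Whitehead}, apply the first, then the second, then the first again:
$$(u,\ v)\mapsto(u+tv,\ v)\mapsto(u+tv,\ -u/t)\mapsto(tv,\ -u/t).$$
It remains to compose with the linear map $(u,v)\mapsto(-v,u)$.
\end{proof}

For $i\in\{1,\dots,n\}$ and $w\in\Z^n$ with $w_i=0$, let $T_i(w)\in\GL(n,\Z)$ be the monomial map
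$$T_i(w)\colon(y_1,\dots,y_n)\dashmapsto(y_1y_i^{w_1},\dots,y_ny_i^{w_n}).$$
Multiplying a matrix on the left by $T_i(w)$ adds $w_p$ times its $i$-th row to its $p$-th row, for each $p$. We have $T_i(w)T_i(w')=T_i(w+w')$, and $T_i(w)\in\GLodd$ if and only if $\sum w_p$ is even.

\begin{corollary}\label{Cor:Generators}
The group $G_n(\k)$ contains all signed permutation matrices. It contains $T_i(w)$ in each of the following cases:
\begin{enumerate}[$(1)$]
\item all the $w_p$ are even;
\item $\car(\k)\ne2$ and $\sum w_p$ is even;
\item $\car(\k)\neq2$ and $n$ is even.
\end{enumerate}
\end{corollary}
\begin{proof}
Permutations are linear, and $\theta_{p0}$ is the map $y_p\mapsto1/y_p$. This proves the first claim.

Fix $i$. The vectors $w$ with $T_i(w)\in G_n(\k)$ form a subgroup $L$ of $\bigoplus_{p\ne i}\Z e_p$. As $\theta_{pi}\theta_{p0}$ is the map $y_p\mapsto y_py_i^2$, the group $L$ contains each $2e_p$, which gives $(1)$. If $\car(\k)\ne2$, then Proposition~\ref{Prop:Key} with $t=y_i$ shows that $L$ also contains each $e_q-e_p$ (for $p,q\ne i$), which gives $(2)$. Finally, the exchange of $x_0$ and $x_i$, followed by $\theta_{i0}$, fixes $y_i$ and divides every other $y_p$ by $y_i$. So $L$ contains $-\sum_{p\ne i}e_p$. For $n$ even this vector has odd sum, and $(3)$ follows from $(2)$.
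\end{proof}

What remains is the usual row reduction of an integer matrix, with an eye on parity (compare \cite[Lemma 4.9]{BH}).

\begin{lemma}\label{Lem:Reduction}
Every $A\in\GL(n,\Z)$ is a product of signed permutation matrices and matrices $T_i(w)$. If $A\in\GLodd$, one needs only those $T_i(w)$ with $\sum w_p$ even.
\end{lemma}
\begin{proof}
We reduce $A$ to the identity by row operations, one column at a time. Suppose that the first $j-1$ columns are $e_1,\dots,e_{j-1}$, and let $a_1,\dots,a_n$ be the entries of the $j$-th column. The rows $j,\dots,n$ vanish in the first $j-1$ columns, so the operations below do not affect these columns. Moreover, $\gcd(a_j,\dots,a_n)=1$ because $\det A=\pm1$.

If none of $a_j,\dots,a_n$ equals $\pm1$, there are thus $i,p\ge j$ with $0<|a_i|<|a_p|$, and one of the two operations $T_i(\pm2e_p)$ decreases $|a_p|$. After finitely many such steps, one of $a_j,\dots,a_n$ equals $\pm1$. A signed permutation of the rows $j,\dots,n$ then makes $a_j=1$. Now $T_j(w)$, with $w_p=-a_p$ for $p\ne j$, turns the $j$-th column into $e_j$.

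The operations preceding this last one lie in $\GLodd$. So if $A\in\GLodd$, the column sum $1-\sum w_p$ is odd, and $\sum w_p$ is even. In particular, the new matrix is again in $\GLodd$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{Thm:Monomial}$]
The elements of $(\k^*)^n$ are linear, so only $G_n(\k)\cap\GL(n,\Z)$ has to be determined. Suppose that $\car(\k)\ne2$. By Lemma~\ref{Lem:Reduction} and Corollary~\ref{Cor:Generators}, this intersection contains $\GLodd$, and is all of $\GL(n,\Z)$ when $n$ is even. When $n$ is odd and $\k$ is arbitrary, it is contained in $\GLodd$, by Proposition~\ref{Prop:Obstruction} and Lemma~\ref{Lem:JacMonomial}. In particular, it does not contain $T_1(e_2)=(y_1,y_1y_2,y_3,\dots,y_n)$. This proves all three assertions.
\end{proof}

\section{Exceptional divisors}\label{Sec:Exceptional}
The following lemma is the classical ramification formula for a blow-up. We include a proof that works over any field.

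\begin{lemma}\label{Lem:Order}
Suppose that $g\in\Bir(\Pn)$ sends $H$ onto the exceptional divisor of $\Gamma$, and that neither $H$ nor $\Gamma$ lies in the hyperplane $x_0=0$. Then $\ord_HJ(g)=n-\dim\Gamma-1$.
\end{lemma}
\begin{proof}
Let $R$ be the local ring of $\Pn$ at the generic point of $\Gamma$. It is regular of dimension $c=n-\dim\Gamma$. Choose regular parameters $t_1,\dots,t_c$. The local ring $S$ of the blow-up at the generic point of $E$ is the localisation of
$$R[u_2,\dots,u_c]/(t_1u_2-t_2,\dots,t_1u_c-t_c)$$
at the prime ideal $(t_1)$. It is a discrete valuation ring with uniformiser $t_1$. The presentation shows that $\Omega_{S/R}\simeq(S/t_1S)^{c-1}$, a module of length $c-1$.

The map $\pi^{-1}g$ identifies $S$ with the local ring of $\Pn$ along $H$, since a valuation ring is dominated by no other local subring of its fraction field. Both $\Omega_{R/\k}$ and $\Omega_{S/\k}$ are then free on the differentials of the affine coordinates. In the exact sequence
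$$\Omega_{R/\k}\otimes_RS\to\Omega_{S/\k}\to\Omega_{S/R}\to0,$$
the first arrow is given by the Jacobian matrix of $g$. The length of $\Omega_{S/R}$ is therefore also equal to $\ord_HJ(g)$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{Thm:Contraction}$]
$(1)$ Composing on both sides with permutations of the coordinates, we may assume that Lemma~\ref{Lem:Order} applies. By Proposition~\ref{Prop:Obstruction}, the integer $n-\dim\Gamma-1$ is even, and hence so is $\dim\Gamma$.

$(2)$ Put $c=n-m$. The map $(y_1,y_1y_2,\dots,y_1y_c,y_{c+1},\dots,y_n)$ is a standard chart of the blow-up of the subspace $x_1=\dots=x_c=0$, which has dimension $m$. In this chart, the exceptional divisor is the hyperplane $y_1=0$. The map equals $T_1(e_2+\dots+e_c)$. Either $n$ or $c-1$ is even, so it lies in $G_n(\k)$ by Corollary~\ref{Cor:Generators}.
\end{proof}

\section{Characteristic two}\label{Sec:Two}
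In this section, $\car(\k)=2$. As is customary in this characteristic, we view $K$ as a vector space over $F=\k(y_1^2,\dots,y_n^2)$. This subfield is generated by $\k$ and the squares of $K$, so it is preserved by $g^*$ for each $g\in\Bir(\Pn)$. We have
$$K=\bigoplus_{\epsilon\in(\Z/2\Z)^n}Fy^\epsilon,$$
where $y^a=y_1^{a_1}\cdots y_n^{a_n}$, and the line $Fy^a$ depends only on $a\in\Z^n$ modulo $2$. The \emph{support} of $h\in K$ is the set of those $\epsilon$ for which $h$ has a non-zero component in $Fy^\epsilon$. Put $e_0=0$ and $V=F+Fy_1+\dots+Fy_n$.

\begin{lemma}\label{Lem:V}
For each $g\in G_n(\k)$, there is $h\in K^*$ such that $g^*V=hV$.
\end{lemma}
\begin{proof}
The maps with this property form a group, and $g^*V$ is the $F$-span of $1,g_1,\dots,g_n$. If $g$ is linear, then $g_i=\ell_i/\ell_0$, where $\ell_0,\dots,\ell_n$ is a basis of the polynomials of degree at most $1$. Hence $g^*V=\ell_0^{-1}V$. Finally, $\sigma_n^*V=V$ because $1/y_i=y_i^{-2}\cdot y_i$.
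\end{proof}

\begin{proof}[Proof of Theorem~$\ref{Thm:Two}$]
Let $g\in G_n(\k)$ be monomial. Denote the rows of its matrix by $r_1,\dots,r_n$, and put $r_0=0$, so that $g^*V=\sum_{i=0}^nFy^{r_i}$. Write $g^*V=hV$, and choose $\epsilon$ in the support of $h$. For $i=0,\dots,n$, the element $hy^{e_i}\in g^*V$ has $\epsilon+e_i$ in its support. The $n+1$ distinct classes $\epsilon+e_i$ thus all occur among the classes of $r_0,\dots,r_n$. So there is a permutation $s$ of $\{0,\dots,n\}$ with $r_i\equiv\epsilon+e_{s(i)}\pmod 2$ for all $i$. As $r_0=0$, we obtain
$$r_i\equiv e_{s(i)}-e_{s(0)}\pmod2.$$
The right-hand sides, for $i\geq 1$, are the rows of the matrix of the map $[x_{s(0)}:\dots:x_{s(n)}]$.

Conversely, since permutations and elements of $(\k^*)^n$ are linear, it suffices to show that $G_n(\k)$ contains every $A\in\GL(n,\Z)$ congruent to the identity modulo $2$. Apply to $A$ the reduction in the proof of Lemma~\ref{Lem:Reduction}. The operations $T_i(\pm2e_p)$ preserve the congruence. The entry that becomes $\pm1$ is then necessarily $a_j$, the only odd entry of its column, so at most a change of sign is needed to make $a_j=1$. The final operation $T_j(w)$ has all $w_p$ even. Hence each operation preserves the congruence and belongs to $G_n(\k)$, by Corollary~\ref{Cor:Generators}.
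\end{proof}

\begin{remark}
The hypothesis $\car(\k)\ne2$ in Theorem~\ref{Thm:Monomial} is needed exactly when $n\ge4$. Indeed, two of the rows $e_{s(i)}-e_{s(0)}$ differ in at most two positions modulo $2$. For $n\ge4$, the matrix $T_1(e_2+e_3)\in\GLodd$ has rows $e_1+e_2$ and $e_4$, so it is not in $G_n(\k)$. For $n\le3$, the vectors $2e_p$ and $-\sum_{p\ne i}e_p$ suffice in the proof of Corollary~\ref{Cor:Generators}, and they are available in every characteristic.
\end{remark}

The same invariant shows that the division by $4$ in Lemma~\ref{Lem:Shear} cannot be avoided, as was suspected in \cite[Remark 4.4]{BH}.

\begin{corollary}
If $\car(\k)=2$ and $n\ge3$, the shear $\tau\colon y_1\mapsto y_1+y_2y_3$ does not belong to $G_n(\k)$.
\end{corollary}
\begin{proof}
Suppose that $\tau^*V=hV$, and let $\epsilon$ be in the support of $h$. Then $\epsilon$, $\epsilon+e_1$ and $\epsilon+e_2$ all lie in $\{0,e_1,\dots,e_n,e_2+e_3\}$ modulo $2$. The first two conditions force $\epsilon\in\{0,e_1\}$, and the third excludes $e_1$. Thus $h\in F$ and $\tau^*V=V$. This is impossible, since $y_1+y_2y_3\notin V$. We conclude by Lemma~\ref{Lem:V}.
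\end{proof}

\begin{thebibliography}{Hud}

\bibitem[BH]{BH}
J.~Blanc and I.~Hed\'en, \emph{The group of Cremona transformations generated by linear maps and the standard involution}, Ann. Inst. Fourier \textbf{65} (2015), no.~6, 2641--2680; arXiv:1405.2746.

\bibitem[Cob]{Coble}
A.~B. Coble, \emph{Point sets and allied Cremona groups. II}, Trans. Amer. Math. Soc. \textbf{17} (1916), 345--385.

\bibitem[D\'es]{Deserti}
J.~D\'eserti, \emph{Some properties of the group of birational maps generated by the automorphisms of $\mathbb{P}^n_\mathbb{C}$ and the standard involution}, arXiv:1403.0346.

\bibitem[Giz]{Gizatullin}
M.~Gizatullin, \emph{On some tensor representations of the Cremona group of the projective plane}, in: New trends in algebraic geometry (Warwick, 1996), London Math. Soc. Lecture Note Ser. \textbf{264}, Cambridge Univ. Press, 1999, 111--150.

\bibitem[Hud]{Hudson}
H.~P. Hudson, \emph{Cremona transformations in plane and space}, Cambridge Univ. Press, 1927.

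\bibitem[Mil]{Milnor}
J.~Milnor, \emph{Introduction to algebraic $K$-theory}, Ann. of Math. Studies \textbf{72}, Princeton Univ. Press, 1971.

\bibitem[Pan]{Pan}
I.~Pan, \emph{Une remarque sur la g\'en\'eration du groupe de Cremona}, Bol. Soc. Brasil. Mat. \textbf{30} (1999), 95--98.

\end{thebibliography}
\end{document}
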